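\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\makeatletter
\def\@cite#1#2{$^{\hbox{\scriptsize{#1)}}}$}
\makeatother
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Exact Relaxation Rate\\ of Interacting Nambu Dynamics}

\vspace{1cm}
Abstract
\end{center}
We determine the rate at which a many-body Nambu system relaxes under the non-local interaction recently proposed by Yoneya. The two Hamiltonians are arbitrary independent positive quadratic forms on the three-dimensional phase space, as in the Euler top. For $N$ particles with coupling constant $g^2$, we prove that the spectral gap of the master equation is exactly $g^2(N+2)/8$ on every energy shell, whatever the moments of inertia. This replaces the value $g^2(N-1)/2$, originally obtained by a counting argument, which is too large for every $N\ge 3$. The slowest mode is given explicitly by a quadratic form in the two energies that is invariant under the SL(2,$\mathbb{R}$) symmetry of Nambu dynamics. The interaction does not preserve polynomials, and the proof rests instead on a sharp correlation inequality for three particles. As an application, we show that two systems of asymmetric tops with different temperatures never reach a generalized canonical state at finite $N$, whereas every fixed subsystem does so as $N\to\infty$.

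\section{Introduction}
\subsection{Backgrounds and motivations}

In Nambu's mechanics\cite{nambu} a point $x=(x^1,x^2,x^3)$ moves according to
\begin{align}
\frac{dx}{dt}=\nabla H\times\nabla K ,
\end{align}
so that two energies $H$ and $K$ are conserved. The basic example is the Euler top,
\begin{align}
H=\frac12\sum_{i=1}^3(x^i)^2,\qquad K=\frac12\sum_{i=1}^3\frac{(x^i)^2}{I_i}.
\label{top}
\end{align}
Nambu had in mind a statistical mechanics with the weight $e^{-\beta_hH-\beta_kK}$. To reach such a state dynamically one needs an interaction, and Yoneya\cite{yoneya} has recently supplied one. In his model each pair among $N$ Nambu particles is, at random instants, redistributed uniformly over all states with the same two pair energies. He proved an H-theorem for the resulting master equation and showed that the two-body kernel is a projection. From these facts he concluded that the system approaches a generalized micro-canonical or canonical state, with the exponential law $e^{-g^2(N-1)t/2}$.

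The last step needs to be reconsidered, for two reasons. The exponent was found by counting how many pair projections vanish on an excited state. However, the projections of overlapping pairs do not commute, and their eigenvalues cannot simply be added. Moreover, the dynamics conserves the whole probability distribution of the total energies, and not only their mean values, so that it need not reach the maximum of entropy at given mean energies. It is therefore open how fast the model relaxes, and even whether the rate is bounded below independently of the energies.

Problems of this kind have a long history in kinetic theory, beginning with Kac's model\cite{kac} of collisions conserving a single energy. A lower bound of the correct order in $N$ for its spectral gap was proved by Janvresse,\cite{janv} and the exact value was found by Carlen, Carvalho and Loss\cite{ccl} and by Maslen.\cite{maslen} Carlen, Geronimo and Loss\cite{cgl} solved the case of energy and momentum conservation. Caputo\cite{caputo} reduced lower bounds for a general pair-averaging model to a problem of three particles, a reduction which we shall use. Recently Caputo, Quattropani and Sau\cite{cqs} proved, for a large class of exchange models with one energy, that the gap is attained by a polynomial of degree at most two in the energies. Fu, Qin and Wang\cite{fqw} treated a discrete model with many conservation laws, by splitting Caputo's three-body problem into a scalar sector and harmonic sectors.

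The exact results for continuous models just mentioned exploit two properties: different energy shells are equivalent up to scalings and translations, and the collision operator maps polynomials to polynomials. Both fail for an asymmetric top. Its shells form a one-parameter family even after rescaling, and the two-body average of a polynomial is in general only piecewise polynomial. One would thus expect a gap depending on the energies in a complicated way. The purpose of the present paper is to show that there is no such dependence.

\vspace{0.2cm}
\noindent
{\bf Main result.} {\it Let $H$ and $K$ be linearly independent positive-definite quadratic forms on $\mathbb{R}^3$, and let $N\ge2$. Fix any values of the two total energies in the interior of their allowed range. On this energy shell, the micro-canonical state is the only square-integrable stationary state of Yoneya's master equation, and the spectral gap is
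\begin{align}
\Gamma_N=\frac{g^2(N+2)}{8}.
\label{main}
\end{align}
It is attained by the eigenfunction \eqref{Phi} below. For an asymmetric top and $N\ge3$, this eigenvalue is non-degenerate.}
\vspace{0.2cm}

The value \eqref{main} agrees with $g^2(N-1)/2$ only for $N=2$, and is four times smaller for large $N$. Yoneya's qualitative picture of a rate proportional to $N$ is confirmed for these systems. It is notable that \eqref{main} is precisely the gap of Kac's one-energy model with the same collision frequency.

\subsection{Contents of the present paper}

Section 2 writes the master equation as a sum of projections and describes the energy shells. In section 3 we construct the slow mode, which bounds the gap from above. The matching lower bound is the principal part of the work. It is proved for three particles in section 4 and extended to all $N$ in section 5. Section 6 discusses the equilibrium states, in particular the contact of two systems with different temperatures.

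Two short appendices show that the hypotheses of the main result cannot be dropped. In appendix A we give non-quadratic Hamiltonians with a smaller gap, and in appendix B we show that \eqref{main} fails for quadratic Hamiltonians in four dimensions. We do not determine the exact gap in those cases.

\section{Preliminaries}
\subsection{The master equation as a sum of projections}

A linear transformation of unit determinant, which is canonical in Nambu's sense, diagonalizes $H$ and $K$ simultaneously. We therefore write
\begin{align}
y(x)\equiv\big(H(x),K(x)\big)=\sum_{i=1}^3(x^i)^2e_i,\qquad e_i=(A_i,B_i),\quad A_i,B_i>0 .
\end{align}
No summation convention is used. For particles $x_1,\dots,x_N$ we put $y_a=y(x_a)$ and $Y=\sum_ay_a$. Yoneya's two-body kernel defines the operator
\begin{align}
(\Pi_{12}F)(x_1,\dots,x_N)=
\frac{\int\delta^2(y_1'+y_2'-y_1-y_2)\,F(x_1',x_2',x_3,\dots,x_N)\,d^3x_1'd^3x_2'}
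{\int\delta^2(y_1'+y_2'-y_1-y_2)\,d^3x_1'd^3x_2'},
\nonumber
\end{align}
and similarly $\Pi_{ab}$ for every pair. His interaction Hamiltonian acts on $N$-body distribution functions as $\frac{g^2}{4}\sum_{a\ne b}(\Pi_{ab}-1)$. Thus the master equation is
\begin{align}
\partial_tF=-\frac{g^2}{2}LF,\qquad L=\sum_{a<b}(1-\Pi_{ab}),
\label{master}
\end{align}
and \eqref{main} says that $L$ has the gap $(N+2)/4$.

Equation \eqref{master} is written in the interaction representation. The free Nambu flow preserves volume and each $y_a$, so it commutes with $L$ and does not affect the norms estimated below. We do not assume that $F$ is symmetric in the particles. The slow mode will be a symmetric function of $y_1,\dots,y_N$, so the gap is the same within the class of states considered by Yoneya.

\subsection{Geometry of the energy shells}

Let $[y,y']$ denote the determinant of two vectors in the energy plane, and set
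\begin{align}
u_1=[e_2,e_3],\quad u_2=[e_3,e_1],\quad u_3=[e_1,e_2],\qquad U=u_1u_2u_3 .
\end{align}
Then $u\ne0$ and $\sum_iu_ie_i=0$. Since all $A_i$ are positive, $u$ has components of both signs. We call the top {\it asymmetric} if $U\neq0$. For \eqref{top} this means that the three moments of inertia are distinct.

In terms of $S_i=\sum_a(x_a^i)^2$ we have $Y=\sum_iS_ie_i$. The interior of the range of $Y$ is the cone ${\cal C}=\{\sum_iS_ie_i: S_1,S_2,S_3>0\}$. For $s\in{\cal C}$ the positive solutions of $Y=s$ form a bounded segment
\begin{align}
S_i(z)=S_i^0+zu_i,\qquad z\in J=(z_-,z_+).
\end{align}
We shall constantly use the functions
\begin{align}
W(z)=S_1S_2S_3,\qquad \xi_i(z)=\frac{u_i}{S_i},\qquad W'=W\sum_i\xi_i,\qquad \xi_i'=-\xi_i^2 .
\end{align}
The polynomial $W$ is positive in $J$ and vanishes at both ends. Each $W\xi_i$ is a polynomial.

The micro-canonical probability measure $\nu_{N,s}$ is proportional to
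\begin{align}
\delta^2(Y-s)\prod_ad^3x_a\ \propto\ \int_Jdz\prod_{i=1}^3\delta\Big(\sum_a(x_a^i)^2-S_i(z)\Big)\prod_ad^3x_a .
\label{shell}
\end{align}
In polar coordinates it has the following description:
\begin{align}
x_a^i=\sqrt{S_i(z)}\,\omega^i_a,\qquad z\ \mbox{has density proportional to}\ W(z)^{N/2-1},
\label{polar}
\end{align}
where $\omega^1,\omega^2,\omega^3$ are uniform unit vectors in $\mathbb{R}^N$, independent of each other and of $z$. We write $\E$ for the average over $\nu_{N,s}$.

Suppose we freeze all particles outside a set $T$ with at least two elements. It is clear from \eqref{shell} that those in $T$ are then distributed according to $\nu_{|T|,s'}$, where $s'=s-\sum_{a\notin T}y_a$ lies in ${\cal C}$ almost surely. In particular $\Pi_{ab}$ is the conditional expectation given all particles other than $a$ and $b$. It is an orthogonal projection in $L^2(\nu_{N,s})$, and $L$ is bounded, self-adjoint and non-negative.

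\subsection{Uniqueness of the stationary state on a shell}

Let $LF=0$, so that $\Pi_{ab}F=F$ for all pairs. Then $F$ is invariant under rotations in each plane $(x_a^i,x_b^i)$, because these preserve $y_a+y_b$. Such rotations generate SO($N$) for each $i$ separately, and hence $F$ is a function of $z$ alone.

Now freeze $x_3,\dots,x_N$. By \eqref{polar} for two particles, $z$ is uniformly distributed over the interval on which $S_i(z)>\sum_{a\ge3}(x_a^i)^2$ for all $i$. The equation $\Pi_{12}F=F$ makes $F$ almost everywhere constant on this interval. The frozen coordinates are arbitrarily small with positive probability, so these intervals exhaust $J$. Therefore {\it the kernel of $L$ consists of the constants}.

\section{An Exact Slow Mode}
\subsection{An invariant of the ${\cal N}$-symmetry}

The model is invariant under SL(2,$\mathbb{R}$) transformations of the doublet $(H,K)$, which Yoneya calls the ${\cal N}$-symmetry. Since all determinants $[\,\cdot\,,\cdot\,]$ are invariant, so is the quadratic form
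\begin{align}
Q(y)=\frac12\sum_{i=1}^3u_i^2\,[e_i,y]^2 .
\end{align}
It is never identically zero. For an asymmetric top it is positive definite, and is proportional to the Hessian of the binary cubic $[e_1,y][e_2,y][e_3,y]$. For \eqref{top} it is proportional to
\begin{align}
\sum_i\Big(\frac1{I_j}-\frac1{I_k}\Big)^2\Big(K-\frac{H}{I_i}\Big)^2 ,
\nonumber
\end{align}
where here and below $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Using $[e_i,\sum_lS_le_l]=u_kS_j-u_jS_k$, we obtain
\begin{align}
Q\Big(\sum_iS_ie_i\Big)=\sum_i(u_ju_k)^2S_i^2-U\sum_iu_iS_jS_k .
\label{Qexp}
\end{align}
The essential point is that, along the segment $S_i(z)$, the last sum is the total derivative $W'(z)$.

\subsection{The eigenfunction}

On a two-body shell $y_1+y_2=s'$, the variable $z$ is uniform, and $(x_1^i,x_2^i)=\sqrt{S_i}(\cos\vartheta_i,\sin\vartheta_i)$ with independent uniform angles. Apply \eqref{Qexp} to $y_1$ and to $y_2$. The angular average of $Q(y_1)+Q(y_2)$ is
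\begin{align}
\frac34\sum_i(u_ju_k)^2S_i^2-\frac12UW'=\frac34Q(s')+\frac14UW' .
\nonumber
\end{align}
The integral of $W'$ over the segment vanishes, and so
\begin{align}
\Pi_{12}\big(Q(y_1)+Q(y_2)\big)=\frac34Q(y_1+y_2).
\label{pair}
\end{align}
For any quadratic form, $\sum_{a<b}Q(y_a+y_b)=Q(Y)+(N-2)\sum_aQ(y_a)$. Consequently
\begin{align}
L\sum_aQ(y_a)=\Big(N-1-\frac34(N-2)\Big)\sum_aQ(y_a)-\frac34Q(Y).
\nonumber
\end{align}
Since $LQ(Y)=0$, we arrive at
\begin{align}
\Phi_N\equiv\sum_{a=1}^NQ(y_a)-\frac{3}{N+2}Q(Y),\qquad L\Phi_N=\frac{N+2}{4}\,\Phi_N .
\label{Phi}
\end{align}

This function is non-trivial on every shell. Indeed, by \eqref{pair},
\begin{align}
(1-\Pi_{12})\Phi_N=2Q\big(y_1-\tfrac12s'\big)-\tfrac14Q(s'),\qquad s'=y_1+y_2,
\nonumber
\end{align}
is a non-zero polynomial in $y_1$ for fixed $s'$. On a two-body shell $y_1=\sum_iS_i\cos^2\vartheta_i\,e_i$ has a density in the plane. Hence
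\begin{align}
(1-\Pi_{ab})\Phi_N\ne0\quad\mbox{almost everywhere, for every pair.}
\label{nonzero}
\end{align}
Thus the gap of $L$ is at most $(N+2)/4$. For $N=2$, $L$ is a projection and equality holds.

\section{The Three-Body Problem}

In this section $N=3$ and $s\in{\cal C}$ is arbitrary. We have to show that $L\ge5/4$ on functions of mean zero.

\subsection{Reduction to a correlation inequality}

Following Carlen, Carvalho and Loss,\cite{ccl} we introduce the self-adjoint operator $({\cal K}f)(x_1)=\E[f(x_2)\,|\,x_1]$ on square-integrable one-particle functions of mean zero. Consider the map ${\cal A}:(f_1,f_2,f_3)\mapsto\sum_af_a(x_a)$. For three particles $\Pi_{23}$ is the conditional expectation given $x_1$, so that ${\cal AA}^*=3-L$ on functions of mean zero. On the other hand ${\cal A}^*{\cal A}$ is the $3\times3$ matrix with diagonal entries $1$ and off-diagonal entries ${\cal K}$. It is unitarily equivalent to
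\begin{align}
(1+2{\cal K})\oplus(1-{\cal K})\oplus(1-{\cal K}).
\label{blocks}
\end{align}
The non-zero spectra of ${\cal AA}^*$ and ${\cal A}^*{\cal A}$ coincide, with multiplicities. Positivity of the first block gives ${\cal K}\ge-1/2$, so the other two blocks are at most $3/2$. It therefore suffices to prove ${\cal K}\le3/8$, that is,
\begin{align}
\E\big[f(x_1)f(x_2)\big]\le\frac38\,\E\big[f(x_1)^2\big]\qquad\mbox{whenever}\quad\E f(x_1)=0 .
\label{corr}
\end{align}
The multiplicity of the eigenvalue $5/4$ of $L$ is then that of the eigenvalue $3/8$ of ${\cal K}$.

\subsection{Expansion in Legendre polynomials}

We denote by $\av{\,\cdot\,}$ the average over $z$, whose density is now proportional to $W^{1/2}$. The variables $c_i=\omega_1^i=x_1^i/\sqrt{S_i(z)}$ are independent and uniform on $[-1,1]$. Expand
\begin{align}
f(x_1)=\sum_\ell f_\ell(z)P_\ell(c),\qquad P_\ell(c)\equiv P_{\ell_1}(c_1)P_{\ell_2}(c_2)P_{\ell_3}(c_3),
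\end{align}
in Legendre polynomials. We abbreviate $\ell=(0,0,0)$ to $0$, so that $\av{f_0}=\E f=0$. The function $f(x_2)$ has the same expansion, with $\omega_2^i$ in place of $\omega_1^i$. The addition theorem for spherical harmonics, applied to two orthogonal axes, gives
\begin{gather}
\E f^2=\sum_\ell d_\ell\av{f_\ell^2},\qquad \E\big[f(x_1)f(x_2)\big]=\sum_\ell\kappa_\ell\, d_\ell\av{f_\ell^2},\\
d_\ell=\prod_i\frac1{2\ell_i+1},\qquad\kappa_\ell=\prod_iP_{\ell_i}(0).\nonumber
\end{gather}
The numbers $P_n(0)$ vanish for odd $n$. For even $n$ they are $1,-\frac12,\frac38,-\frac5{16},\dots$, decreasing in modulus. Hence $\kappa_\ell\le3/8$ for all $\ell\ne0$, with equality only for the permutations of $(4,0,0)$. We may thus write
\begin{align}
\frac38\E f^2-\E\big[f(x_1)f(x_2)\big]={\cal D}(f)-\frac58\av{f_0^2},\qquad
{\cal D}(f)\equiv\sum_{\ell\ne0}\Big(\frac38-\kappa_\ell\Big)d_\ell\av{f_\ell^2},
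\label{split}
\end{align}
where every term of ${\cal D}(f)$ is non-negative.

Only the scalar component $f_0$ enters with the wrong sign. We shall control it by using the fact that $f$ depends on the four variables $(z,c)$ only through the three coordinates of $x_1$. Suppose that a finite sum $\Psi=\sum_\ell\Psi_\ell(z)P_\ell(c)$ is orthogonal to all functions of $x_1$, and has no component of type $(4,0,0)$. Then $\av{f_0\Psi_0}=-\sum_{\ell\neq0}d_\ell\av{f_\ell\Psi_\ell}$, and the Schwarz inequality gives
\begin{align}
\av{f_0\Psi_0}^2\le{\cal D}(f)\,\|\Psi\|_*^2,\qquad
\|\Psi\|_*^2\equiv\sum_{\ell\ne0}w_\ell\av{\Psi_\ell^2},\qquad w_\ell\equiv\frac{d_\ell}{\frac38-\kappa_\ell}.
\label{dual}
\end{align}
The sum runs over the components present in $\Psi$, and $(\,\cdot\,,\cdot\,)_*$ will denote the associated scalar product. We need the following weights, which are symmetric in $\ell_1,\ell_2,\ell_3$:
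\begin{align}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
\ell&200&220&222&420&440&422&442\\ \hline
\kappa_\ell&-\frac12&\frac14&-\frac18&-\frac3{16}&\frac9{64}&\frac3{32}&-\frac9{128}\\
w_\ell&\frac8{35}&\frac8{25}&\frac2{125}&\frac{16}{405}&\frac{64}{1215}&\frac{32}{2025}&\frac{128}{23085}
\end{array}
\label{table}
\end{align}
Our aim is to find $\Psi$, for a dense set of prescribed $\Psi_0$ of mean zero, with $\|\Psi\|_*^2\le\frac85\av{\Psi_0^2}$.

\subsection{A family of test functions}

Call $\chi\in C^1(J)$ {\it admissible} if $\chi$ and $W\chi'$ are bounded. For $\sigma\in\mathbb{R}^3$ define the bounded function
\begin{align}
R_\sigma[\chi]=W\Big(\chi'+\chi\sum_i\sigma_i\xi_i\Big).
\end{align}
For a triple $\ell$ of even integers and a subset $I\subset\{1,2,3\}$, let $\ell+2I$ be obtained by raising $\ell_i$ by two for each $i\in I$. We set
\begin{align}
\Psi^{(\ell)}[\chi]=\sum_I(-1)^{|I|}R_{\sigma(\ell,I)}[\chi]\,P_{\ell+2I}(c),\qquad
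\sigma_i(\ell,I)=\begin{cases}(\ell_i+3)/2,&i\notin I,\\ -\ell_i/2,&i\in I.\end{cases}
\label{test}
\end{align}
We claim that, for every admissible $\chi$ and every square-integrable $f$,
\begin{align}
\E\big[f(x_1)\Psi^{(\ell)}[\chi]\big]=0 .
\label{orth}
\end{align}

To see this, note that the Jacobian from $c$ to $x_1$ cancels the factor $W^{1/2}$. The pair $(x_1,z)$ is therefore {\it uniformly} distributed on the region where $(x_1^i)^2<S_i(z)$ for all $i$. For almost every fixed $x_1$, the variable $z$ ranges over an interval with closure inside $J$, and at each end of it some $c_i^2$ equals $1$. The function
\begin{align}
G=W\chi\prod_i\big(P_{\ell_i}(c_i)-P_{\ell_i+2}(c_i)\big)
\nonumber
\end{align}
vanishes at both ends, so that $\int\partial_zG\,dz=0$ at fixed $x_1$. To compute this derivative, use $\partial_zc_i=-\xi_ic_i/2$ and
\begin{align}
c\,(P_{n+2}'-P_n')=(2n+3)\,c\,P_{n+1}=(n+1)P_n+(n+2)P_{n+2}.
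\nonumber
\end{align}
Together with $S_i'=\xi_iS_i$, these give
\begin{align}
\partial_z\big[S_i(P_n-P_{n+2})(c_i)\big]=\xi_iS_i\Big[\frac{n+3}{2}P_n(c_i)+\frac n2P_{n+2}(c_i)\Big].
\nonumber
\end{align}
Hence $\partial_zG=\Psi^{(\ell)}[\chi]$, which proves \eqref{orth}.

The norms of the coefficients can be computed in closed form. Put
\begin{align}
X[\chi]=\av{W^2\chi'^2},\qquad M_{ij}[\chi]=\av{W^2\chi^2\xi_i\xi_j},
\end{align}
and $\zeta=\sum_i\sigma_i\xi_i$. The cross term in $\av{R_\sigma[\chi]^2}$ is $\av{W^2\zeta(\chi^2)'}$. An integration by parts turns it into $-\av{W^2\chi^2(\zeta'+\frac52\zeta\sum_i\xi_i)}$. The boundary term $W^{5/2}\zeta\chi^2$ vanishes because $W\zeta$ and $\chi$ are bounded. Since $\zeta'=-\sum_i\sigma_i\xi_i^2$, we find
\begin{align}
\av{R_\sigma[\chi]^2}=X+\sum_i\sigma_i\Big(\sigma_i-\frac32\Big)M_{ii}
+\sum_{i<j}\Big(2\sigma_i\sigma_j-\frac52(\sigma_i+\sigma_j)\Big)M_{ij}.
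\label{norm}
\end{align}

\subsection{The first test function}

Let $\varphi$ be a smooth function with compact support in $J$ and $\av{\varphi}=0$. Such functions are dense among square-integrable functions of mean zero. The function
\begin{align}
\psi=W^{-3/2}\int_{z_-}^zW^{1/2}\varphi\,dz'
\nonumber
\end{align}
is again smooth with compact support, and $\varphi=W\psi'+\frac32W'\psi$. Thus $\Psi\equiv\Psi^{(000)}[\psi]$ has the scalar component $\Psi_0=\varphi$.

All the $\sigma_i$ occurring in $\Psi$ are $3/2$ or $0$, so the terms $M_{ii}$ drop out of \eqref{norm}. The coefficient of $M_{ij}$ is $-3$, $-15/4$ or $0$ according as two, one or none of $\sigma_i,\sigma_j$ equal $3/2$. With $X=X[\psi]$ and $M=\sum_{i<j}M_{ij}[\psi]$, we obtain
\begin{align}
\av{\varphi^2}&=X-3M,&
\av{\Psi_{200}^2+\Psi_{020}^2+\Psi_{002}^2}&=3X-\tfrac{21}2M,\nonumber\\
\av{\Psi_{222}^2}&=X,&
\av{\Psi_{220}^2+\Psi_{202}^2+\Psi_{022}^2}&=3X-\tfrac{15}2M.\nonumber
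\end{align}
Inserting the weights \eqref{table},
\begin{align}
\|\Psi\|_*^2=\Big(\frac{24}{35}+\frac{24}{25}+\frac2{125}\Big)X-\frac{24}5M
=\frac85\av{\varphi^2}+\frac{54}{875}X .
\label{first}
\end{align}
The term $M$, which has no definite sign, appears with exactly the required coefficient. What remains is to remove the small excess $\frac{54}{875}X$.

\subsection{The second test function}

By permuting the axes and, if necessary, reversing the direction of $z$, we may assume
\begin{align}
u_1>0,\qquad u_2<0,\qquad u_3\le0 .
\end{align}
Then $S_1$ is the only factor of $W$ which vanishes at $z_-$, and it does not vanish at $z_+$. For every admissible function we have
\begin{align}
M_{12}\le0,\qquad M_{13}\le0,\qquad 0\le M_{23}\le\tfrac12(M_{22}+M_{33}).
\label{signs}
\end{align}

We shall reduce the component $\Psi_{022}=R_{(3/2,0,0)}[\psi]$. Define
\begin{align}
m=R_{(3/2,0,0)}[\psi-b]=\Psi_{022}-\tfrac32b\,u_1S_2S_3,\qquad V=\av{m^2},
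\end{align}
where the constant $b$ is fixed by $\av{S_2S_3\,m}=0$. Then $\av{m\Psi_{022}}=V$. Applying \eqref{norm} and \eqref{signs} to $\psi-b$, we get the important bound
\begin{align}
V=X-\frac{15}4\big(M_{12}[\psi-b]+M_{13}[\psi-b]\big)\ge X .
\label{hardy}
\end{align}

Next we solve $R_{(3/2,5/2,5/2)}[\chi]=m$ by
\begin{align}
\chi=\frac1\rho\int_{z_-}^zW^{1/2}S_2S_3\,m\,dz',\qquad\rho=W^{3/2}S_2S_3 .
\nonumber
\end{align}
This $\chi$ is admissible. In fact, $m/(S_2S_3)$ is bounded, so the integrand is $O(\rho/S_1)$. Near $z_-$, $\rho$ is of order $(z-z_-)^{3/2}$ and $S_1$ of order $z-z_-$, so that $\chi$ is bounded. By the choice of $b$, the integral also equals $-\int_z^{z_+}$. Near $z_+$, $\rho$ is decreasing and $S_1$ is bounded below, so that $\chi=O(z_+-z)$. The differential equation then shows that $W\chi'$ is bounded.

Our second test function is $\Theta\equiv\Psi^{(022)}[\chi]$. It has eight components, among them $\Theta_{022}=m$. None of them is scalar or of type $(4,0,0)$. In the following table $M_{ij}=M_{ij}[\chi]$ and $Z=X[\chi]+\frac52(M_{22}+M_{33})$, and the last column is read off from \eqref{norm}:
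\begin{align}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
\ell&\sigma&\av{\Theta_\ell^2}\\ \hline
022&(\frac32,\frac52,\frac52)&Z-\frac52(M_{12}+M_{13})=V\\
222&(0,\frac52,\frac52)&Z-\frac{25}4(M_{12}+M_{13})\\
042&(\frac32,-1,\frac52)&Z-\frac{17}4M_{12}-\frac52M_{13}-\frac{35}4M_{23}\\
242&(0,-1,\frac52)&Z+\frac52M_{12}-\frac{25}4M_{13}-\frac{35}4M_{23}\\
044&(\frac32,-1,-1)&Z-\frac{17}4(M_{12}+M_{13})+7M_{23}\\
244&(0,-1,-1)&Z+\frac52(M_{12}+M_{13})+7M_{23}
\end{array}
\nonumber
\end{align}
The components $024$ and $224$ follow from $042$ and $242$ by interchanging the indices $2$ and $3$. By \eqref{signs} we have $7M_{23}\le\frac75Z$, and every entry is at most
\begin{align}
\frac{12}5Z-\frac{25}4(M_{12}+M_{13})\le\frac52V .
\nonumber
\end{align}
The weights of the seven components other than $022$ add up to
\begin{align}
\frac2{125}+\frac{32}{405}+\frac{64}{1215}+\frac{64}{2025}+\frac{128}{23085}<\frac15 .
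\nonumber
\end{align}
It follows that
\begin{align}
\|\Theta\|_*^2\le\Big(\frac8{25}+\frac15\cdot\frac52\Big)V=\frac{41}{50}V .
\label{second}
\end{align}
The only components common to $\Psi$ and $\Theta$ are $022$ and $222$. Using $\av{\Psi_{222}^2}=X\le V$, we obtain
\begin{align}
(\Psi,\Theta)_*\ge\frac8{25}V-\frac2{125}\sqrt{X\cdot\frac52V}\ge\frac{29}{100}V .
\label{cross}
\end{align}

\subsection{The inequality and its case of equality}

The combination $\Psi-\Theta/3$ still has the scalar component $\varphi$. By \eqref{first}, \eqref{second}, \eqref{cross} and finally \eqref{hardy},
\begin{align}
\Big\|\Psi-\frac13\Theta\Big\|_*^2\le\frac85\av{\varphi^2}+\frac{54}{875}X-\frac{23}{225}V\le\frac85\av{\varphi^2}-\frac1{25}X .
\nonumber
\end{align}
Thus \eqref{dual} becomes
\begin{align}
\av{f_0\varphi}^2\le{\cal D}(f)\Big(\frac85\av{\varphi^2}-\frac1{25}X[\psi]\Big).
\label{key}
\end{align}
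Letting $\varphi\to f_0$ in the mean square, we conclude that $\av{f_0^2}\le\frac85{\cal D}(f)$. In view of \eqref{split}, this proves \eqref{corr}. Hence {\it the three-body gap of $L$ is $5/4$ on every shell}.

Suppose now that the top is asymmetric and that ${\cal K}f=\frac38f$, so that ${\cal D}(f)=\frac58\av{f_0^2}$. We consider two cases.

\vspace{0.1cm}
\noindent
{\bf i}) If $f_0=0$, then ${\cal D}(f)=0$, and $f$ has only the components $400$, $040$ and $004$. Equation \eqref{orth} with $\ell=(2,0,0)$ and with $\ell=(4,0,0)$ gives
\begin{align}
\av{f_{400}R_{(-1,3/2,3/2)}[\chi]}=0=\av{f_{400}R_{(7/2,3/2,3/2)}[\chi]} .
\nonumber
\end{align}
Subtracting, we have $\av{f_{400}W\xi_1\chi}=0$ for all admissible $\chi$. Since $u_1\ne0$, this means $f_{400}=0$. The other two components vanish in the same way, and so $f=0$.

\vspace{0.1cm}
\noindent
{\bf ii}) If $f_0\ne0$, take a sequence $\varphi_n=W\psi_n'+\frac32W'\psi_n$ converging to $f_0$. Then \eqref{key} forces $X[\psi_n]\to0$. Consequently $\frac32W'\psi_n\to f_0$ in the mean square, while the oscillation of $\psi_n$ on each compact subinterval of $J$ tends to zero. It follows that $f_0$ is a constant multiple of $W'$.

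\vspace{0.1cm}
The linear map $f\mapsto f_0$ is therefore an injection of the eigenspace into a one-dimensional space. Thus the eigenvalue $5/4$ of $L$ is non-degenerate, with the eigenfunction $\Phi_3$.

\section{The Gap for an Arbitrary Number of Particles}
\subsection{From three particles to $N$}

We now apply Caputo's argument,\cite{caputo} which we reproduce for completeness. For a pair $p$ and a triple $T$ of particles, put $D_p=1-\Pi_p$ and $L_T=\sum_{p\subset T}D_p$. Each pair lies in $N-2$ triples, and two distinct overlapping pairs lie in exactly one. Since $D_p^2=D_p$, this gives the identity
\begin{align}
L^2-\frac{N+2}4L=\sum_T\Big(L_T^2-\frac54L_T\Big)+\sum_{p\cap q=\emptyset}D_pD_q ,
\label{caputo}
\end{align}
where the last sum is over ordered pairs $(p,q)$.

For disjoint $p$ and $q$, the projections $D_p$ and $D_q$ act on different variables. They commute, and their product is non-negative. When the particles outside $T$ are frozen, $L_T$ becomes the three-body operator on some shell $s'\in{\cal C}$. Section 4 applies to every such shell, so that $L_T^2\ge\frac54L_T$.

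The right-hand side of \eqref{caputo} is therefore non-negative, and $L$ has no spectrum in the open interval $(0,(N+2)/4)$. Together with subsection 2.3 and the eigenfunction \eqref{Phi}, this establishes \eqref{main}.

\subsection{Non-degeneracy of the slowest mode}

Let the top be asymmetric, let $N\ge3$, and suppose $LF=\frac{N+2}4F$. Every term on the right-hand side of \eqref{caputo} then has zero expectation value in $F$. By subsection 4.6, on almost every three-body shell of a triple $T$, the function $F$ is a constant plus a multiple of $\Phi_3$. On such a shell $\Phi_3$ differs from $\Phi_N$ by a constant. Hence
\begin{align}
D_pF=\lambda_T\,D_p\Phi_N\qquad(p\subset T),
\nonumber
\end{align}
where $\lambda_T$ depends only on the particles outside $T$.

By \eqref{nonzero}, $\lambda_T=\lambda_{T'}$ almost everywhere whenever $T$ and $T'$ share a pair. Thus all the $\lambda_T$ are one and the same function $\lambda$. The bounded function $\arctan\lambda$ is fixed by every $\Pi_p$, so $\lambda$ is constant by subsection 2.3. Then $L(F-\lambda\Phi_N)=0$, and $F=\lambda\Phi_N$ because both functions have mean zero. This completes the proof of the main result.

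\section{Equilibrium Statistical States}
\subsection{Approach to equilibrium}

Let $F_t$ solve \eqref{master} for an initial probability density $F_0$ on $\mathbb{R}^{3N}$. Denote by $F_\infty$ the average of $F_0$ over each energy shell. It is the mixture of the states $\nu_{N,s}$ weighted with the initial distribution of $Y$. Since the gap is the same on all shells, we may integrate over them. For any positive probability density $G$ which is a function of $Y$ alone, we obtain
\begin{align}
\Big(\int|F_t-F_\infty|\Big)^2\le\int\frac{(F_t-F_\infty)^2}{G}\le e^{-2\Gamma_Nt}\int\frac{F_0^2}{G}.
\label{decay}
\end{align}
The evolution and the shell average are both contractions in $L^1$. By approximation, therefore, $F_t\to F_\infty$ in $L^1$ for {\it every} initial density.

\subsection{Contact of two systems with different temperatures}

The generalized canonical density $\mu_\beta\propto e^{-\beta_hH-\beta_kK}$ exists when $\beta\cdot e_i>0$ for all $i$. It is a Gaussian with the variances $\theta_i=1/(2\beta\cdot e_i)$ and the mean energies $\bar y=\sum_i\theta_ie_i$. The possible variances are characterized by
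\begin{align}
\sum_i\frac{u_i}{\theta_i}=0 .
\label{stat}
\end{align}
This says that $\theta$ is the unique maximum of the strictly concave function $\log W$ on the segment belonging to $\bar y$. In particular, each $\bar y\in{\cal C}$ corresponds to exactly one $\beta$. By \eqref{Qexp} and \eqref{stat},
\begin{align}
\int Q\big(y(x)\big)\mu_\beta\,d^3x=3\sum_i(u_ju_k)^2\theta_i^2=3Q(\bar y).
\label{Qcan}
\end{align}

Consider now the initial state of Yoneya's subsection 6.2.3. It is the symmetrized product of $N_1$ factors $\mu_{\beta^{(1)}}$ and $N_2$ factors $\mu_{\beta^{(2)}}$, with $N=N_1+N_2$. Put
\begin{align}
\bar y=\frac{N_1\bar y^{(1)}+N_2\bar y^{(2)}}N,\qquad\Delta=\frac{N_1N_2}{N}\,Q\big(\bar y^{(1)}-\bar y^{(2)}\big).
\nonumber
\end{align}
The quantity $\Delta$ is an ${\cal N}$-invariant measure of the difference of temperatures. Before symmetrization the particles are independent, with mean energies $\bar y_a$ satisfying $\sum_aQ(\bar y_a)=NQ(\bar y)+\Delta$. By \eqref{Qcan}, the initial expectation values of $\sum_aQ(y_a)$ and $Q(Y)$ are $3\sum_aQ(\bar y_a)$ and $Q(N\bar y)+2\sum_aQ(\bar y_a)$, respectively. The conservation of $Y$ and \eqref{Phi} then give, at all times,
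\begin{align}
\int\Phi_NF_t=\frac{3N\Delta}{N+2}\,e^{-\Gamma_Nt},\qquad\int Q(Y)F_t=N(N+2)Q(\bar y)+2\Delta .
\end{align}

For an asymmetric top with $\beta^{(1)}\ne\beta^{(2)}$ and $N_1,N_2\ge1$, we have $\Delta>0$. The first formula shows that the slowest mode is then always excited, so that $\Gamma_N$ is the actual relaxation rate of this state. The second holds also for $F_\infty$, and shows that {\it the final state is not a generalized canonical state}. Indeed, the only canonical state with the correct mean energies gives the value $N(N+2)Q(\bar y)$.

\subsection{Canonical states of subsystems}

The canonical distribution is nevertheless recovered in the thermodynamic limit. For the same initial state, let $N\to\infty$ with $N_1/N$ convergent, and let $\beta$ correspond to the limit of $\bar y$. We show that there is a time $t_*$, independent of $N$, such that for each fixed $n$ the $n$-particle marginal satisfies
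\begin{align}
\lim_{N\to\infty}\ \sup_{t\ge t_*}\int\Big|F_t^{(n)}-\prod_{a=1}^n\mu_\beta(x_a)\Big|=0 .
\label{therm}
\end{align}

Choose a canonical density $\mu_*\propto e^{-\epsilon H}$ with $\epsilon$ so small that both initial one-particle densities are at most $C\mu_*$ for some constant $C$. With $G=\prod_a\mu_*(x_a)$ we have $\int F_0^2/G\le C^N$. Hence \eqref{decay} gives
\begin{align}
\int|F_t-F_\infty|\le\exp\Big[-\frac N8\big(g^2t-4\log C\big)\Big].
\nonumber
\end{align}
For any $t_*>4g^{-2}\log C$, we may therefore replace $F_t$ by $F_\infty$ in \eqref{therm}.

The rest is the standard equivalence of ensembles, as treated for spheres by Diaconis and Freedman.\cite{df} By the law of large numbers, $Y/N$ converges in probability to the limit of $\bar y$. Given $Y$, the point $S/N$ has a density proportional to $W^{N/2-1}$ on the segment belonging to $Y/N$. By Laplace's method it concentrates at the maximum of $W$, so that $S_i/N\to\theta_i$ in probability. Given $S$, the three groups $(x_1^i,\dots,x_n^i)$ are independent, with densities proportional to
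\begin{align}
\Big(1-\frac1{S_i}\sum_{a=1}^n(x_a^i)^2\Big)_+^{(N-n-2)/2}.
\nonumber
\end{align}
As $S_i/N\to\theta_i$, the normalized densities converge pointwise, and hence in $L^1$, to the Gaussians of variance $\theta_i$. This proves \eqref{therm}. In this sense Nambu's ensemble with two temperatures does arise dynamically from Yoneya's interaction.

\vspace{1cm}
\appendix
\begin{center}
{\Large Appendix}
\end{center}

\section{Non-quadratic energy functions}

The construction of section 3 extends to $y(x)=\sum_i|x^i|^pe_i$ for any $p>0$. For even integers $p$ these Hamiltonians are polynomials. Put $S_i=|x_1^i|^p+|x_2^i|^p$. On a two-body shell, $z$ has a density proportional to $W^{2/p-1}$, so that the mean of $W'$ again vanishes. The ratios $|x_1^i|^p/S_i$ are independent of each other and of $z$, and have the beta distribution with both parameters $1/p$. Their first and second moments are $1/2$ and $(p+1)/(2p+4)$. Thus \eqref{pair} holds with $(p+1)/(p+2)$ in place of $3/4$, and
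\begin{align}
\sum_aQ(y_a)-\frac{p+1}{N+p}Q(Y)
\nonumber
\end{align}
is an eigenfunction of $L$ with the eigenvalue $(N+p)/(p+2)$. It is non-zero by the argument leading to \eqref{nonzero}. The gap of the master equation is therefore at most
\begin{align}
\frac{g^2(N+p)}{2(p+2)} .
\end{align}
This is smaller than \eqref{main} when $p>2$ and $N\ge3$, and it tends to $g^2/2$ as $p\to\infty$. No lower bound growing with $N$ can hold uniformly for all Hamiltonians.

\section{A four-dimensional example}

Consider a Nambu system on $\mathbb{R}^4$ with the three positive quadratic Hamiltonians
\begin{align}
|x|^2,\qquad|x|^2+(x^1)^2+(x^3)^2,\qquad|x|^2+(x^1)^2+(x^4)^2 ,
\nonumber
\end{align}
and with the same pair interaction. Here $u=(1,1,-1,-1)$. Take $N=3$ and the shell $S=(z,z,1-z,1-z)$, on which $z$ has the density $6z(1-z)$. The function
\begin{align}
f=\big((x^1)^2-(x^2)^2\big)^2-\big((x^3)^2-(x^4)^2\big)^2
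\nonumber
\end{align}
has mean zero by symmetry.

Let $h_a=\big((\omega_a^1)^2-(\omega_a^2)^2\big)^2$. A uniform unit vector $\omega\in\mathbb{R}^3$ has the moments $\E\omega_1^{2n}=1/(2n+1)$, $\E\omega_1^2\omega_2^2=1/15$, $\E\omega_1^4\omega_2^2=1/35$ and $\E\omega_1^4\omega_2^4=1/105$. From these,
\begin{align}
\E h_1=\frac8{45},\qquad\E h_1^2=\frac{128}{1575},\qquad\E h_1h_2=\frac{64}{1575}.
\nonumber
\end{align}
Since $\av{z^4}=1/7$ and $\av{z^2(1-z)^2}=3/70$, we have
\begin{align}
\frac{\E[f(x_1)f(x_2)]}{\E f^2}
=\frac{\frac17\cdot\frac{64}{1575}-\frac3{70}\big(\frac8{45}\big)^2}{\frac17\cdot\frac{128}{1575}-\frac3{70}\big(\frac8{45}\big)^2}
=\frac{23}{53}>\frac38 .
\end{align}
By \eqref{blocks}, the gap of $L$ on this shell is at most $2-46/53=60/53$, which is less than $5/4$. Thus the agreement with Kac's value, which holds on every shell in three dimensions, does not persist in four.

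\begin{thebibliography}{99}
\bibitem{nambu} Y.~Nambu, {\it Generalized Hamiltonian dynamics}, Phys. Rev. D {\bf 7} (1973), 2405.
\bibitem{yoneya} T.~Yoneya, {\it Statistical field theory of interacting Nambu dynamics}, arXiv:2512.09965.
\bibitem{kac} M.~Kac, {\it Foundations of kinetic theory}, Proc. Third Berkeley Symposium on Mathematical Statistics and Probability, vol.~3 (1956), 171.
\bibitem{janv} E.~Janvresse, {\it Spectral gap for Kac's model of Boltzmann equation}, Ann. Probab. {\bf 29} (2001), 288.
\bibitem{ccl} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss, {\it Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. {\bf 191} (2003), 1.
\bibitem{maslen} D.~K.~Maslen, {\it The eigenvalues of Kac's master equation}, Math. Z. {\bf 243} (2003), 291.
\bibitem{cgl} E.~A.~Carlen, J.~S.~Geronimo and M.~Loss, {\it Determination of the spectral gap in the Kac model for physical momentum and energy conserving collisions}, SIAM J. Math. Anal. {\bf 40} (2008), 327.
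\bibitem{caputo} P.~Caputo, {\it On the spectral gap of the Kac walk and other binary collision processes}, ALEA {\bf 4} (2008), 205.
\bibitem{cqs} P.~Caputo, M.~Quattropani and F.~Sau, {\it Aldous' spectral gap phenomena in stochastic exchange models}, arXiv:2609.10450.
\bibitem{fqw} W.~Fu, Q.~Qin and G.~Wang, {\it Spectral gap for the binary fixed-margin swap chain}, arXiv:2606.22636.
\bibitem{df} P.~Diaconis and D.~Freedman, {\it A dozen de Finetti-style results in search of a theory}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 23} (1987), 397.
\end{thebibliography}

\end{document}
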